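\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathfrak{e}}

\title{Thermal Rectification and Negative Differential Thermal Resistance in Anharmonic Chains of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that a Hamiltonian chain with nearest neighbour forces, placed between two Langevin heat baths, can rectify heat and can carry less heat when the temperature difference increases. Both effects persist in the thermodynamic limit. The first oscillator of the chain has the on-site potential $q^k/k$, with $k\geqslant4$ even, and the others are harmonic up to bounded forces. When the temperature $T$ of the bath at the stiff end tends to infinity, we show that the stationary current is equivalent to a constant times $T^{a_k}$, with
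$a_k=\frac{4+12k-3k^2}{2k(3k-2)}$.
The exponent is $1/20$ for the quartic potential, $-1/6$ for the sextic one, and negative for every $k\geqslant6$. When the two baths are exchanged, the current is at least of order $T^{1/(k-1)}$. These estimates are uniform in the length of the chain, and no coupling constant is assumed to be small. The asymptotic law follows from a general theorem on the heat that a hot oscillator delivers through a spring.
\end{abstract}

\section{Introduction}

In this paper, we compute the stationary heat current of an anharmonic chain very far from equilibrium, with an error bound that does not depend on the length of the chain. From this computation, we derive two phenomena known mainly from simulations.

Let $J_N(T_L,T_R)$ be the stationary current, counted from left to right, in a chain of length $N$ whose ends touch baths at temperatures $T_L$ and $T_R$. The chain \emph{rectifies} heat when $|J_N(T,T_0)|\neq|J_N(T_0,T)|$. It has \emph{negative differential thermal resistance} (NDTR) when $J_N(T',T_0)<J_N(T,T_0)$ for some $T'>T>T_0$. A harmonic chain does neither, since its current is a fixed multiple of $T_L-T_R$ (see \cite{RLL}).

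Rectification was observed numerically in anharmonic chains in \cite{TPC} and \cite{LWC04}, and was later measured in nanotubes \cite{Chang}. NDTR appears in the simulations of \cite{LWC04} and is the mechanism behind the thermal transistor of \cite{LWC06}. We refer to \cite{Phononics} for a survey. The idea that one anharmonic or defective site may be enough to rectify is found in \cite{SN}, for a quantum two-level system, and in the simulations of \cite{Pons}.

A recurring difficulty is that both effects fade when the chain gets longer (see \cite{HYZ} and \cite{HACH}). For rectification, this is described in \cite{CDBC} as a general unsolved problem. The authors of \cite{CDBC} propose to join short anharmonic pieces by a long harmonic spacer, and they find numerically that the rectification is then independent of the length. Our model follows this design.

The analytical studies of classical chains rely on approximations. They use self-consistent phonons \cite{HBH}, weak interactions together with inner reservoirs \cite{Pereira}, or an expansion in the nonlinearity for two particles \cite{DA}. Recently, a current decaying like $1/T_L$ was obtained in \cite{KMSZ} for a harmonic chain. There the effect comes from a reservoir of particles, which is reduced to a bath whose coefficients depend on the temperature.

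On the mathematical side, existence and uniqueness of the steady state, and positivity of the entropy production, are known for large classes of anharmonic chains (see \cite{EPR1}, \cite{EPR2}, \cite{RT}, \cite{CEHR} and the review \cite{BLR}). These results do not describe the current as a function of the temperatures. The closest works to ours are \cite{HM} and \cite{Hairer}. They show that a strongly pinned oscillator decouples from its neighbours at high energy, and they deduce slow relaxation or, for an oscillator with noise but no friction, absence of a steady state. As far as we know, neither NDTR nor an unbounded rectification ratio had been proved for an oscillator chain between two ordinary Langevin baths, even at a fixed length.

We prove both, uniformly in the length (see Theorem \ref{th:main}). Let the leftmost oscillator have the on-site potential $q^k/k$, let $\gamma$ be the friction, and fix $T_0$. We show that, as $T\to\infty$,
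\begin{equation}\label{eq:intro}
J_N(T,T_0)\sim \mathfrak{J}_k(T):=c_k\,\gamma^{\frac12+\frac1k}\,(\gamma T)^{a_k},\qquad a_k=\frac{4+12k-3k^2}{2k(3k-2)},
\end{equation}
where $c_k>0$ depends only on $k$, while $|J_N(T_0,T)|\geqslant c\,T^{1/(k-1)}$.

Let us explain where the exponent comes from. Most of the time, the hot oscillator vibrates at a frequency of order $T^{1/2-1/k}$, to which the rest of the chain hardly responds. The current is produced during its rare visits to the much smaller amplitudes at which the noise destroys an oscillation within one period. At this scale the friction is negligible, and $c_k$ is given by a Poisson equation for the \emph{undamped} noisy oscillator.

The proof writes the time integral of the position as a boundary term, a martingale and a remainder, as in the central limit theorem of \cite{Bhattacharya}. The same decomposition is then applied to the remainder. At high energy, our solution of the Poisson equation starts with the homogeneous correctors of \cite{HM} and \cite{Hairer}. These correctors miss the region that carries the current, so we have to solve the equation exactly.

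The rest of the paper has two parts. In Section \ref{sec:general}, we establish (\ref{eq:intro}) for a hot oscillator attached to an unspecified system that satisfies a single moment inequality (see Theorem \ref{th:general}). In Section \ref{sec:chain}, we check this inequality for the chain, uniformly in its length, and we bound the reverse current from below.

\section{Heat current through a hot oscillator - A general approach}\label{sec:general}

\subsection{The abstract setting}

\subsubsection{Notations}
We fix an even integer $k\geqslant4$ and $\gamma>0$, and we set $n=k/2-1\geqslant1$. For a random variable, or for a stationary process taken at any time, $\|X\|=\E[|X|^2]^{1/2}$. For $z=(x,y)\in\R^2$, let
\[
E(z)=\frac{y^2}{2}+\frac{x^k}{k},\qquad A=y\partial_x-x^{k-1}\partial_y,\qquad L_0=A+\partial_y^2,\qquad Z_k=\int_{\R^2}e^{-E},\qquad \mu=Z_k^{-1}e^{-E}.
\]
The vector field $A$ is divergence free and $AE=0$. We use $\mu$ both for the density and for the probability measure. We call $f$ \emph{odd} when $f(-z)=-f(z)$. For $m\in\R$, we denote by $S^m$ the set of smooth odd functions such that
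\[
\forall i,j\geqslant0,\qquad |\partial_x^i\partial_y^jf|\leqslant C_{i,j}\,(1+E)^{(m-i-jk/2)/k}.
\]
Then $A$ maps $S^m$ to $S^{m+n}$, $\partial_y^2$ maps $S^m$ to $S^{m-k}$, and $y\partial_y$ preserves $S^m$. The intersection of all the $S^m$ is the set of odd Schwartz functions.

\subsubsection{Assumptions on the attached system}

\paragraph{Stationary contact.} The hot oscillator is $(q,p)$ and its neighbour is $(q_1,p_1)$. All the other degrees of freedom enter through the force $G$ that acts on the neighbour. Let $(B_t)_{t\in\R}$ be a Brownian motion on a filtered probability space. We assume that $(q,p,q_1,p_1,G,\dot G)$ is an adapted stationary process indexed by $\R$ with finite moments of all orders, that the law of $(q,p)$ has a density, and that
\begin{equation}\label{hyp:S}
\mathcal{S}(T)\quad\equiv\quad
\left\{
\begin{array}{l}
dq=p\,dt,\qquad dp=(-q^{k-1}+q_1-q-\gamma p)\,dt+\sqrt{2\gamma T}\,dB,\\[2pt]
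dq_1=p_1\,dt,\qquad dp_1=(q+G)\,dt,\qquad dG=\dot G\,dt.
\end{array}\right.
\end{equation}
We will often use that the drift of a stationary It\^o process with finite moments has mean zero. In particular $\E[qp]=\E[q_1p_1]=0$, and the mean power that the spring delivers to the neighbour is
\[
J=\E[(q-q_1)p_1]=\E[qp_1].
\]

\paragraph{Draining assumption.} The second hypothesis says that the attached system evacuates the energy it receives. For a stationary process $X$, let $\overline X_t=\int_{-\infty}^te^{s-t}X_s\,ds$. Given $K>0$, we assume
\begin{equation}\label{hyp:D}
\mathcal{D}(K)\quad\equiv\quad M:=\|q_1\|+\|p_1\|+\|G\|+\|\dot G\|\leqslant K\big(1+\|\overline q\|+|J|^{1/2}\big).
\end{equation}

\subsection{Preliminary results}

\subsubsection{The Poisson equation of the undamped oscillator}
The diffusion generated by $L_0$ has no invariant probability measure. Nevertheless, $L_0$ can be inverted on odd functions.

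\begin{proposition}\label{prop:poisson}
For every $m\in\R$ and $f\in S^m$, there exists a unique $\mathcal{R}f\in S^{m-n}$ such that $L_0\mathcal{R}f=-f$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to a Schwartz source.}
Let $\pi_t$ be the flow of $A$. The orbit of $z\neq0$ is a closed curve, symmetric about the origin, with a period $\Theta(z)$ proportional to $E(z)^{-n/k}$. Since $\pi_t$ commutes with $z\mapsto-z$, we have $\pi_{\Theta(z)/2}z=-z$. Therefore, for odd $f$,
\begin{equation}\label{eq:I}
\mathcal{I}f(z):=\frac12\int_0^{\Theta(z)/2}f(\pi_tz)\,dt\qquad\text{satisfies}\qquad A\mathcal{I}f=-f.
\end{equation}
We call \emph{shell} a set $\{\alpha<E<\alpha'\}$ with $0<\alpha<\alpha'<\infty$. The maps $z\mapsto\pi_{s\Theta(z)/2}z$, $s\in[0,1]$, are diffeomorphisms of each shell with uniformly bounded derivatives. Hence $\mathcal{I}$ is bounded for the $\mathcal{C}^j$ and $H^1$ norms of each shell. Moreover, with $d_r(x,y)=(rx,r^{k/2}y)$, we have $(\mathcal{I}f)\circ d_r=r^{-n}\mathcal{I}(f\circ d_r)$. It follows that $\mathcal{I}f\in S^{m-n}$ when $f\in S^m$ vanishes near the origin.

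Let $\chi_0$ be a smooth function of $E$ that vanishes near the origin and equals $1$ on $\{E\geqslant1\}$. Define $u_0=\mathcal{I}(\chi_0f)$ and $u_{j+1}=\mathcal{I}(\chi_0\partial_y^2u_j)$. Then $u_j\in S^{m-n-j(n+k)}$ and
\[
L_0(u_0+\dots+u_j)=-f+\partial_y^2u_j\qquad\text{on }\{E\geqslant1\}.
\]
By Borel's summation lemma, there exists $u\in S^{m-n}$ such that $u-\sum_{i<j}u_i\in S^{m-n-j(n+k)}$ for every $j$. Then $g=L_0u+f$ is an odd Schwartz function.

Fix an even $\theta\in\mathcal{C}_c^\infty(-1,1)$ with $\int y^2\theta=1$. Since $g$ is odd, $g_0(x)=\int_{-\infty}^x\int_\R g(x',y)\,dy\,dx'$ is an even Schwartz function, and $\int L_0\big(g_0(x)y\theta(y)\big)dy=g_0'(x)$. After subtracting $g_0(x)y\theta(y)$ from $u$, we may thus assume that $\int g(x,y)\,dy=0$ for all $x$. In other words, $g=\partial_yg_1$ with $g_1$ a Schwartz function. It remains to find an odd Schwartz solution of $L_0v=-g$.

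\medskip\noindent
\textbf{Step 2. A solution with polynomial growth.}
Let $\varepsilon\in(0,1)$. Since $A$ is antisymmetric, the Lax--Milgram theorem gives a unique $v_\varepsilon\in H^1_0(\{E<1/\varepsilon\})$ such that $(L_0+\varepsilon\partial_x^2)v_\varepsilon=-g$. It is odd by uniqueness. Testing the equation against $v_\varepsilon$ and using $g=\partial_yg_1$ yields
\[
\|\partial_yv_\varepsilon\|_{L^2}^2+\varepsilon\|\partial_xv_\varepsilon\|_{L^2}^2\leqslant\|g_1\|_{L^2}^2.
\]
Let $R\geqslant1$ be such that $[-R,R]^2\subset\{E<1/\varepsilon\}$. On $(-R,R)$, the function $m_\varepsilon(x)=\int(yv_\varepsilon+\varepsilon\partial_xv_\varepsilon)\,y\theta\,dy$ is odd and satisfies
\[
m_\varepsilon'(x)=\int\Big(x^{k-1}y\theta\,\partial_yv_\varepsilon+(y\theta)'\,\partial_yv_\varepsilon-y\theta\,g\Big)dy.
\]
Hence $\|m_\varepsilon\|_{L^2(-R,R)}\leqslant CR^k$, and the same bound holds for $\int v_\varepsilon y^2\theta\,dy$. The Poincar\'e inequality in the variable $y$ then gives $\|v_\varepsilon\|_{L^2([-R,R]^2)}\leqslant CR^{k+1}$. A weak limit point $v$, as $\varepsilon\to0$, is an odd solution of $L_0v=-g$ with the same bound.

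We claim that $v$ is smooth and that each of its derivatives has polynomial growth. Given $z_0=(x_0,y_0)$, set $r=(1+|z_0|)^{-k}$ and
\[
\tilde v(t,\xi,\eta)=v(x,y),\qquad x=x_0+r^2y_0t+r^3\xi,\qquad y=y_0+r\eta .
\]
Then $(\partial_t+\eta\partial_\xi-rx^{k-1}\partial_\eta+\partial_\eta^2)\tilde v=-r^2g(x,y)$. On $(-1,1)^3$, the coefficient $rx^{k-1}$ and its derivatives are bounded uniformly in $z_0$, and the bracket condition holds uniformly. The interior estimates of H\"ormander \cite{Hormander} bound each derivative of $\tilde v$ at the origin by $C(1+\|\tilde v\|_{L^2((-1,1)^3)})$, with $C$ independent of $z_0$. This proves the claim.

\medskip\noindent
\textbf{Step 3. Polynomial growth implies rapid decay.}
For $r\geqslant1$, let $\Lambda=r^{k+n}$ and $w=v\circ d_r$. Then
\[
\mathcal{P}w=g_r,\qquad\text{with}\quad\mathcal{P}=\Lambda A+\partial_y^2\quad\text{and}\quad g_r=-r^kg\circ d_r.
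\]
On a fixed shell, each derivative of $w$ is bounded by a power of $\Lambda$. Each derivative of $g_r$ is $O(\Lambda^{-\infty})$, that is $O(\Lambda^{-j})$ for every $j$. In this step, $X\lesssim Y$ means $X\leqslant CY+O(\Lambda^{-\infty})$, and $\|\cdot\|_\Sigma$ is the norm of $L^2(\Sigma)$.

Let $\Sigma\Subset\Sigma'$ be two shells, and let $\chi\geqslant0$ be a smooth function of $E$, equal to $1$ on $\Sigma$ and compactly supported in $\Sigma'$. Since $A\chi=0$, every smooth function $Y$ satisfies
\begin{equation}\label{eq:cacc}
\int\chi\,\mathcal{P}Y=\int Y\,\partial_y^2\chi\leqslant C\int_{\Sigma'}|Y|.
\end{equation}
We first take $Y=w^2$. As $\mathcal{P}Y=2w_y^2+2wg_r$, we obtain
\begin{equation}\label{eq:e1}
\|w_y\|_\Sigma\lesssim\|w\|_{\Sigma'}.
\end{equation}
We then take $Y=w_x^2-w_xw_y+w_y^2$, a twisted gradient as in \cite{Villani}. We have $\mathcal{P}w_y=\partial_yg_r-\Lambda w_x$ and $\mathcal{P}w_x=\partial_xg_r+\Lambda(k-1)x^{k-2}w_y$. Therefore, on $\Sigma'$,
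\begin{align*}
\mathcal{P}Y&=2(w_{xy}^2-w_{xy}w_{yy}+w_{yy}^2)+(2w_x-w_y)\mathcal{P}w_x+(2w_y-w_x)\mathcal{P}w_y\\
&\geqslant\Lambda\big(\tfrac12w_x^2-Cw_y^2\big)-C|\nabla w||\nabla g_r|,
\end{align*}
and (\ref{eq:cacc}) gives
\begin{equation}\label{eq:e2}
\|w_x\|_\Sigma\lesssim\|w_y\|_{\Sigma'}+\Lambda^{-1/2}\|\nabla w\|_{\Sigma'}.
\end{equation}
Finally, we use that $w$ is odd. Multiplying the equation by $\chi\,\mathcal{I}w$ and using (\ref{eq:I}), we get $\Lambda\int\chi w^2=\int w_y\,\partial_y(\chi\,\mathcal{I}w)+\int\chi g_r\,\mathcal{I}w$. Thus
\begin{equation}\label{eq:e3}
\|w\|_\Sigma\lesssim\Lambda^{-1/2}\|w\|_{H^1(\Sigma')}.
\end{equation}
Applying (\ref{eq:e2}), (\ref{eq:e1}) and (\ref{eq:e3}) on intermediate shells shows that $\|w\|_{H^1(\Sigma)}\lesssim\Lambda^{-1/2}\|w\|_{H^1(\Sigma')}$ for all shells $\Sigma\Subset\Sigma'$. We can iterate this inequality any finite number of times, so that $\|w\|_{H^1(\Sigma)}=O(\Lambda^{-\infty})$ on every shell. By interpolation with the polynomial bounds, all the derivatives of $w$ are $O(\Lambda^{-\infty})$ on every shell. Hence $v$ is a Schwartz function, and $\mathcal{R}f=u+v$ is a solution.

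If $v$ is the difference of two solutions, Step 3 applies with $g=0$, so $v$ is a Schwartz function. Then $\int v_y^2=-\int vL_0v=0$, and $v=0$.
\end{proof}

The function $(x,y)\mapsto x$ belongs to $S^1$. We define
\begin{equation}\label{def:ck}
\varphi=\mathcal{R}x\in S^{2-k/2},\qquad c_k=\frac1{Z_k}\int_{\R^2}\varphi_y^2 .
\end{equation}
We have $\varphi_y^2\leqslant C(1+E)^{4/k-2}$, and the image of the Lebesgue measure under $E$ is a multiple of $s^{1/k-1/2}ds$. Since $5/k-5/2\leqslant-5/4$, the constant $c_k$ is finite and
\begin{equation}\label{eq:tail}
\forall\lambda\in(0,1),\qquad\int\varphi_y^2\,(1-e^{-\lambda E})\leqslant C\lambda^{1/4}.
\end{equation}
Moreover $c_k>0$, because $\varphi_y\equiv0$ would give $y\varphi_x=-x$, which fails at $y=0$.

\subsubsection{Approximation by the Gibbs measure}
The current is carried by an event of polynomially small probability. We therefore need a quantitative comparison between the law of the hot oscillator and its Gibbs measure.

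\begin{proposition}\label{prop:gibbs}
Let $\varepsilon>0$ and let $(Q,P,u)$ be an adapted stationary process with finite moments such that
\[
dQ=\varepsilon^{-1}P\,dt,\qquad dP=(-\varepsilon^{-1}Q^{k-1}-P+u)\,dt+\sqrt2\,dB.
\]
Assume that $(Q,P)$ has a density $\rho$ and that $\varepsilon+\|u\|\leqslant\delta\leqslant1$. Then there exists $C$, depending only on $k$, such that for every bounded continuous $f$,
\[
|\E[f(Q,P)]-\mu(f)|\leqslant C\delta\|f\|_\infty .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Fisher information in the momentum.} Let $h=\rho/\mu$. We prove that
\begin{equation}\label{eq:fisher}
\|\partial_y\sqrt h\|_{L^2(\mu)}\leqslant\delta/2,
\end{equation}
which is a degenerate version of an estimate from \cite{BR}.

Let $j(z)=\E[u\,|\,(Q,P)=z]\,\rho(z)$, so that $\int j^2/\rho\leqslant\delta^2$ and $\int|j|\leqslant1$. By stationarity, $\varepsilon^{-1}A\rho=\partial_y(\partial_y\rho+y\rho-j)$ in the sense of distributions. Let $\rho_\eta$ and $j_\eta$ be the convolutions of $\rho$ and $j$ with a standard mollifier, and let $h_\eta=\rho_\eta/\mu$. The Cauchy--Schwarz inequality gives $\int j_\eta^2/\rho_\eta\leqslant\delta^2$. The commutator of the mollification with a smooth vector field, applied to an $L^1$ function, tends to zero in $L^1_{\mathrm{loc}}$ (see \cite{DL}, Lemma II.1). Hence
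\[
\varepsilon^{-1}\mu\,Ah_\eta=\partial_y(\mu\,\partial_yh_\eta-j_\eta)+r_\eta,\qquad r_\eta\to0\ \text{ in }L^1_{\mathrm{loc}}\text{ as }\eta\to0.
\]
Let $w\in\mathcal{C}_c(0,\infty)$ with $0\leqslant w(s)\leqslant s^{-1/2}$, and define $\beta$ and $\Psi$ by $\beta''=w^2$, $\Psi'=w$ and $\beta(0)=\beta'(0)=\Psi(0)=0$. For $R\geqslant1$, let $\chi=\chi_1(E/R)$, where $0\leqslant\chi_1\leqslant1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We multiply the equation by $\chi\beta'(h_\eta)$ and integrate. The left hand side vanishes, so that $I:=\int\chi\,|\partial_y\Psi(h_\eta)|^2\mu$ satisfies
\[
I=\int\chi\beta''(h_\eta)\,j_\eta\,\partial_yh_\eta+\int\beta(h_\eta)\,\partial_y(\mu\,\partial_y\chi)+\int\beta'(h_\eta)\,(j_\eta\,\partial_y\chi+\chi r_\eta).
\]
The first term is at most $I/2+\delta^2/2$, because $\beta''(s)\leqslant1/s$. For the other terms, we use $|\beta'|\leqslant C_w$, $|\beta(s)|\leqslant C_ws$, $|\partial_y\chi|\leqslant CR^{-1/2}$ and $|\partial_y(\mu\,\partial_y\chi)|\leqslant C\mu\mathbf{1}_{E\geqslant R}$. We obtain
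\[
I\leqslant\delta^2+C_w\Big(\int_{E\geqslant R}\rho_\eta+R^{-1/2}+\int\chi|r_\eta|\Big).
\]
We let $\eta\to0$, then $R\to\infty$. By weak lower semicontinuity, $\|\partial_y\Psi(h)\|_{L^2(\mu)}\leqslant\delta$. When $w$ increases to $s^{-1/2}$, $\Psi(h)$ tends to $2\sqrt h$ in $L^2(\mu)$, and (\ref{eq:fisher}) follows.

\medskip\noindent
\textbf{Step 2. The law of the momentum.} For a function $f(x,y)$, let $\langle f\rangle(x)$ be its average in $y$ under the standard Gaussian law. Set $\tilde h=\langle\sqrt h\rangle^2$ and $\Delta=\sqrt h-\langle\sqrt h\rangle$. The Gaussian Poincar\'e inequality and an integration by parts give $\mu(\Delta^2)\leqslant\mu(\Delta_y^2)$ and $\mu(y^2\Delta^2)\leqslant4\mu(\Delta_y^2)+2\mu(\Delta^2)$. Since $h-\tilde h=\Delta(\Delta+2\tilde h^{1/2})$ and $\mu((1+y^2)\tilde h)\leqslant2$, we deduce from (\ref{eq:fisher}) that
\begin{equation}\label{eq:maxw}
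\mu\big((1+y^2)\,|h-\tilde h|\big)\leqslant C\delta .
\end{equation}
The function $\tilde h$ depends only on $x$. Therefore $|\E[f(Q,P)]-\E[\langle f\rangle(Q)]|\leqslant C\delta\|f\|_\infty$.

\medskip\noindent
\textbf{Step 3. The law of the position.} We use Stein's method. The function
\[
s(x)=e^{x^k/k}\int_{-\infty}^x\big(\langle f\rangle(t)-\mu(f)\big)e^{-t^k/k}dt=-e^{x^k/k}\int_x^{\infty}\big(\langle f\rangle(t)-\mu(f)\big)e^{-t^k/k}dt
\]
solves $s'-x^{k-1}s=\langle f\rangle-\mu(f)$. The first expression for $x\leqslant0$ and the second one for $x\geqslant0$ show that $(1+|x|^{k-1})|s|$, and hence $|s'|$, are bounded by $C\|f\|_\infty$. The stationarity of $Ps(Q)$ gives
\[
\E[\langle f\rangle(Q)]-\mu(f)=\E[(1-P^2)s'(Q)]+\varepsilon\,\E[(P-u)s(Q)].
\]
By (\ref{eq:maxw}), the first term is at most $C\delta\|f\|_\infty$ in absolute value, and $\|P\|\leqslant C$. So the second term obeys the same bound.
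\end{proof}

\subsection{The high temperature law}
We can now state the abstract result. The function $\mathfrak{J}_k$ is defined in (\ref{eq:intro}), with $c_k$ given by (\ref{def:ck}).

\begin{theorem}\label{th:general}
Let $K>0$. There exist $C$ and $T_\ast$, depending only on $(k,\gamma,K)$, with the following property. If $T\geqslant T_\ast$ and if $\mathcal{S}(T)$ (see (\ref{hyp:S})) and $\mathcal{D}(K)$ (see (\ref{hyp:D})) hold, then
\[
\Big|\frac{J}{\mathfrak{J}_k(T)}-1\Big|\leqslant C\,T^{-1/(6k-4)} .
\]
\end{theorem}

\begin{remark}
The leading term does not depend on the attached system. The first exponents are $a_4=1/20$, $a_6=-1/6$ and $a_8=-23/88$. The formula for $a_k$ changes sign at $k=2+4/\sqrt3$ and tends to $-1/2$ as $k\to\infty$.
\end{remark}

\begin{proof}
We introduce the scales
\[
\ell=(\gamma T)^{2/(3k-2)},\qquad\tau=\ell^{1-k/2},
\]
and the variables $x=q/\ell$ and $y=\tau p/\ell$. Functions on $\R^2$ are evaluated at $(x,y)$. For $T$ large, we have $\tau\leqslant1/\ell\leqslant1$. Moreover,
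\begin{equation}\label{eq:scales}
\gamma T=\ell^k\tau^{-1}=\ell^2\tau^{-3},\qquad \mathfrak{J}_k(T)=c_k\,\ell^2\tau\,(\gamma\tau)^{\frac12+\frac1k},
\end{equation}
and $p\partial_q-q^{k-1}\partial_p+\gamma T\partial_p^2=\tau^{-1}L_0$. We write $F=q_1-q$.

\medskip\noindent
\textbf{Step 1. An identity for the current.}
Let $\Phi=\ell\tau\varphi(x,y)$, so that $\partial_p\Phi=\tau^2\varphi_y$. Since $\varphi\in S^0$,
\begin{equation}\label{eq:sup}
|\Phi|+|p\,\partial_p\Phi|\leqslant C\ell\tau,\qquad|\partial_p\Phi|\leqslant C\tau^2 .
\end{equation}
It\^o's formula gives
\begin{equation}\label{eq:decomp}
q\,dt=-d\Phi+\sqrt{2\gamma T}\,\partial_p\Phi\,dB+\err\,dt,\qquad\err=(F-\gamma p)\,\partial_p\Phi .
\end{equation}
The stationarity of $\Phi p_1$ yields $J=\E[\Phi q]+\E[\Phi G]+\E[\err p_1]$. The stationarity of $\Phi^2$ yields $\E[\Phi q]=\gamma T\|\partial_p\Phi\|^2+\E[\Phi\err]$. Since $\gamma T\tau^4=\ell^2\tau$, we obtain
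\begin{equation}\label{eq:J}
J=\ell^2\tau\,\E[\varphi_y^2]+\E[\Phi\err]+\E[\Phi G]+\E[\err p_1].
\end{equation}

\medskip\noindent
\textbf{Step 2. A priori bounds.}
The stationarity of $p^2/2+q^k/k+q^2/2$ and of $qp$ gives
\[
\gamma\E[p^2]=\gamma T+\E[pq_1],\qquad\E[q^k]+\E[q^2]=\E[p^2]+\E[qq_1].
\]
Hence $\E[p^2]\leqslant2T+M^2/\gamma^2$ and
\begin{equation}\label{eq:virial}
\E[q^k]\leqslant\E[p^2]+\tfrac14\|q_1\|^2 .
\end{equation}
It follows that $\|F\|\leqslant C(T^{1/k}+M)\leqslant C(\ell\tau^{-1/k}+M)$, and then $\|\err\|\leqslant C(\ell\tau+\tau^2M)$ by (\ref{eq:sup}). We integrate (\ref{eq:decomp}) against $e^{t}$ on $(-\infty,0]$ and get
\[
\|\overline q\|\leqslant2\sup|\Phi|+\sqrt{\gamma T}\,\|\partial_p\Phi\|+\|\err\|\leqslant C(\ell\tau^{1/2}+\tau^2M).
\]
In the same way, (\ref{eq:J}) gives $|J|\leqslant C(\ell^2\tau+\ell\tau M+\tau^2M^2)\leqslant C\tau(\ell^2+M^2)$. Then $\mathcal{D}(K)$ implies $M\leqslant C(1+\ell\tau^{1/2}+\tau^{1/2}M)$. Since $M$ is finite, we conclude that for $T$ large,
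\begin{equation}\label{eq:apriori}
M\leqslant C\ell^{1/2},\qquad\|F\|\leqslant C\ell\tau^{-1/k},\qquad\|\err\|\leqslant C\ell\tau .
\end{equation}

\medskip\noindent
\textbf{Step 3. The remainders.}
The direct bound $C\ell\tau M$ on the last two terms of (\ref{eq:J}) is too weak, so we use the Poisson equation a second time. Let $f\in S^0$ and $\psi=\mathcal{R}f\in S^{-1}$. The functions $\psi$, $x\psi$, $\psi_y$ and $y\psi_y$ are bounded. Let $\zeta$ be either $p_1$ or $G$, and let $\dot\zeta$ be its time derivative, that is $q+G$ or $\dot G$. The stationarity of $\tau\psi\zeta$ gives
\[
\E[f\zeta]=\tau\,\E[\psi\dot\zeta]-\gamma\tau\,\E[y\psi_y\zeta]+\tau^2\ell^{-1}\E[F\psi_y\zeta].
\]
We have $|q\psi|\leqslant C\ell$. Hence, by (\ref{eq:apriori}), $|\E[f\zeta]|\leqslant C_f\,\tau(\ell+M+\tau^{1-1/k}M)\leqslant C_f\,\tau\ell$. We apply this bound to $(f,\zeta)=(\varphi,G)$ and to $(f,\zeta)=(y\varphi_y,p_1)$, and we obtain
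\[
|\E[\Phi G]|+|\E[p\,\partial_p\Phi\;p_1]|\leqslant C\ell^2\tau^2 .
\]
Moreover, (\ref{eq:sup}) and (\ref{eq:apriori}) give $|\E[\Phi\err]|\leqslant C\ell^2\tau^2$ and $|\E[F\partial_p\Phi\;p_1]|\leqslant C\ell^{3/2}\tau^{2-1/k}$. Comparing with (\ref{eq:scales}) and using $k\geqslant4$,
\begin{equation}\label{eq:rem}
\big|J-\ell^2\tau\,\E[\varphi_y^2]\big|\leqslant C\big(\tau^{\frac12-\frac1k}+\ell^{-\frac12}\tau^{\frac12-\frac2k}\big)\mathfrak{J}_k(T)\leqslant C\ell^{-1/4}\,\mathfrak{J}_k(T).
\end{equation}

\medskip\noindent
\textbf{Step 4. The main term.}
In the time variable $\gamma t$, the process $(Q,P)=(T^{-1/k}q,T^{-1/2}p)$ satisfies the equation of Proposition \ref{prop:gibbs} with $\varepsilon=\gamma T^{1/k-1/2}$ and $u=F/(\gamma\sqrt T)$. By (\ref{eq:apriori}), we can take $\delta$ of order $T^{1/k-1/2}$, that is of order $\tau^{3/2-1/k}$. Since $E(Q,P)=\gamma\tau E(x,y)$, we get
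\[
\E[\varphi_y^2]=\frac{(\gamma\tau)^{\frac12+\frac1k}}{Z_k}\int\varphi_y^2\,e^{-\gamma\tau E}+O\big(\tau^{\frac32-\frac1k}\big)
=c_k(\gamma\tau)^{\frac12+\frac1k}\big(1+O(\tau^{1/4})\big),
\]
where the second equality follows from (\ref{eq:tail}). Together with (\ref{eq:scales}) and (\ref{eq:rem}), this gives $J=\mathfrak{J}_k(T)(1+O(\ell^{-1/4}))$. Finally, $\ell^{-1/4}=(\gamma T)^{-1/(6k-4)}$.
\end{proof}

\section{Application - The chain with a stiff end}\label{sec:chain}

\paragraph{The model and the main theorem.}
Let $N\geqslant2$. We consider the Hamiltonian
\[
H=\sum_{j=0}^N\frac{p_j^2}{2}+\frac{q_0^k}{k}+\sum_{j=1}^N\Big(\frac{q_j^2}{2}+W_j(q_j)\Big)+\sum_{j=0}^N\frac{(q_{j+1}-q_j)^2}{2},\qquad q_{N+1}=0.
\]
The potentials $W_j$ are smooth and, for some $b\geqslant0$, satisfy
\begin{equation}\label{hyp:B}
\mathfrak{B}(b)\quad\equiv\quad\sum_{j=1}^N\|W_j'\|_\infty\leqslant b\quad\text{and}\quad\|W_1''\|_\infty\leqslant b .
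\end{equation}
The simplest case is $W_j=0$. The assumption also allows Frenkel--Kontorova potentials $W_j(q)=\lambda_j\cos q$, of any strength, on segments of fixed length separated by harmonic spacers of arbitrary length. Given two independent Brownian motions $B^L$ and $B^R$, the dynamics is
\begin{equation}\label{eq:chain}
\begin{split}
dq_j&=p_j\,dt,\\
dp_j&=-\partial_{q_j}H\,dt+\mathbf{1}_{j=0}\big(-\gamma p_0\,dt+\sqrt{2\gamma T_L}\,dB^L\big)+\mathbf{1}_{j=N}\big(-\gamma p_N\,dt+\sqrt{2\gamma T_R}\,dB^R\big).
\end{split}
\end{equation}
The current is the mean power supplied by the left bath in the steady state, $J_N(T_L,T_R)=\gamma(T_L-\E[p_0^2])$.

\begin{theorem}\label{th:main}
Let $k\geqslant4$ be an even integer, and let $\gamma>0$, $T_0>0$ and $b\geqslant0$. Let $N\geqslant2$ and assume that $\mathfrak{B}(b)$ (see (\ref{hyp:B})) holds.
\begin{enumerate}[label=\textbf{\Alph*.}]
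\item For all $T_L,T_R>0$, the process (\ref{eq:chain}) has a unique invariant probability measure. This measure has a density and finite moments of all orders.
\item There exist $c,C,T_\ast>0$, depending on $(k,\gamma,T_0,b)$ but not on $N$, such that for every $T\geqslant T_\ast$,
\begin{align}
\Big|\frac{J_N(T,T_0)}{\mathfrak{J}_k(T)}-1\Big|&\leqslant C\,T^{-1/(6k-4)},\label{eq:forward}\\
-J_N(T_0,T)&\geqslant c\,T^{1/(k-1)} .\label{eq:reverse}
\end{align}
\item In particular, the following properties hold, where the infima and suprema run over all the chains satisfying $\mathfrak{B}(b)$.
\begin{enumerate}[label=\textbf{\roman*.}]
\item (Rectification.) For some $c'>0$ and every large enough $T$,
\[
\inf_{N\geqslant2}\frac{|J_N(T_0,T)|}{|J_N(T,T_0)|}\geqslant c'\,T^{\frac1{k-1}-a_k},
\]
and this exponent is positive.
\item (NDTR.) If $k\geqslant6$ and $\lambda>1$, then for every large enough $T$,
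\[
0<\sup_{N\geqslant2}J_N(\lambda T,T_0)<\inf_{N\geqslant2}J_N(T,T_0).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $k\geqslant6$, the current tends to zero in one direction and to infinity in the other, and this remains true if we let $N\to\infty$ first. The rectification ratio grows at least like $T^{17/60}$ for $k=4$ and like $T^{11/30}$ for $k=6$. We do not claim that the exponent in (\ref{eq:reverse}) is optimal. A chain with the same nonconstant Frenkel--Kontorova potential at every site $j\geqslant1$ is covered for each $N$, but then $b$, and hence $T_\ast$, depend on $N$.
\end{remark}

We now check the assumptions of Theorem \ref{th:general}, and then we treat the reverse current.

\subsection{The steady state}
Let $\mathsf{K}$ be the $N\times N$ tridiagonal matrix with $3$ on the diagonal and $-1$ next to it. It satisfies $\mathsf{K}\geqslant I$. Let $X=(q_j,p_j)_{1\leqslant j\leqslant N}$, and let $\mathsf{A}$ be the drift matrix of $X$ when $q_0$ and the $W_j$ are set to zero.

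All the eigenvalues of $\mathsf{A}$ have negative real part. Indeed, the harmonic energy is positive definite and decreases at rate $\gamma|p_N|^2$. So an eigenvector whose eigenvalue has nonnegative real part satisfies $p_N=0$. The eigenvalue is nonzero because $\mathsf{K}$ is invertible, hence $q_N=0$. The equations then give $q_{N-1}=\dots=q_1=0$, a contradiction.

\begin{lemma}\label{lem:ness}
Point \textbf{A} of Theorem \ref{th:main} holds. Moreover, in the steady state,
\begin{equation}\label{eq:balance}
J_N(T_L,T_R)=\E[q_0p_1]=\gamma\big(\E[p_N^2]-T_R\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof only, the constants may depend on $N$ and on the temperatures. Let $L$ be the generator of (\ref{eq:chain}), and define
\[
V_0=1+\frac{p_0^2+q_0^2}{2}+\frac{q_0^k}{k}+\varepsilon q_0p_0,\qquad V_1=\int_0^\infty|e^{t\mathsf{A}}X|^2dt .
\]
For $\varepsilon>0$ small, and since the $W_j'$ are bounded,
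\[
LV_0\leqslant-cV_0+C(1+q_1^2),\qquad LV_1\leqslant-\tfrac12|X|^2+C(1+q_0^2).
\]
Because $k>2$, the term $q_0^2$ is negligible with respect to $V_0$ at infinity. Hence $V=V_0+\lambda V_1$ satisfies $LV\leqslant-cV+C$ for $\lambda$ large enough. We also have $|\partial_{p_0}V|^2+|\partial_{p_N}V|^2\leqslant CV$, so that $LV^m\leqslant-c_m'V^m+C_m$ for every $m\geqslant1$, with $c_m'>0$. Thus the process does not explode, an invariant probability measure exists, and every such measure has finite moments of all orders.

The springs are harmonic, so the parabolic H\"ormander condition holds. The semigroup is therefore strong Feller and invariant measures have densities. Next, we replace the left noise by zero and the right noise by a control. Any smooth curve $t\mapsto q_0(t)$ determines successively $q_1,\dots,q_N$ and the control. The map from $(q_0,\dot q_0,\dots,q_0^{(2N+1)})$ to the state is triangular with unit diagonal, hence bijective. So any two states can be joined in unit time, and the process is irreducible by the support theorem. Uniqueness follows, as in \cite{EPR2}.

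Finally, the stationarity of $p_0^2/2+q_0^k/k+q_0^2/2$ and of $q_0q_1$ gives $J_N=-\E[p_0q_1]=\E[q_0p_1]$. The stationarity of $H$ gives the second equality in (\ref{eq:balance}).
\end{proof}

From now on, we work with the stationary solution of (\ref{eq:chain}) indexed by $\R$.

\subsection{Control of the first sites}
The next lemma is the reason why our estimates do not depend on $N$.

\begin{lemma}\label{lem:filter}
Let $N\geqslant1$ and $\sigma\geqslant0$. Let $x_0$ and $(x_j,v_j,f_j)_{1\leqslant j\leqslant N}$ be processes that are continuous in $L^2$ and jointly stationary together with the increments of $B^R$. Assume that, with $x_{N+1}=0$ and for $1\leqslant j\leqslant N$,
\[
dx_j=v_j\,dt,\qquad dv_j=(x_{j-1}-3x_j+x_{j+1}+f_j)\,dt+\mathbf{1}_{j=N}\big(-\gamma v_N\,dt+\sigma\,dB^R\big).
\]
Then there exists $C$, depending only on $\gamma$, such that
\[
\|x_1\|+\|v_1\|\leqslant C\Big(\|\overline{x}_0\|+\|v_N\|+\sigma+\sum_{j=1}^N\|f_j\|\Big).
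\]
\end{lemma}

\begin{proof}
We use the spectral representation $Y_t=\int e^{i\omega t}\,\widehat Y(d\omega)$ of stationary processes. Multiplying $\widehat Y$ by a measurable function bounded by $C$ multiplies $\|Y\|$ by at most $C$. Let $\eta_t=\int_{-\infty}^te^{s-t}dB^R_s$, so that $\|\eta\|\leqslant1$. We have $\widehat v_j=i\omega\widehat x_j$, $\widehat x_0=(1+i\omega)\widehat{\overline x}_0$, and
\[
(3-\omega^2)\widehat x_j-\widehat x_{j-1}-\widehat x_{j+1}=\widehat f_j+\mathbf{1}_{j=N}\big(-\gamma\widehat v_N+\sigma(1+i\omega)\widehat\eta\big).
\]
Let $(u_j(\omega))_{0\leqslant j\leqslant N+1}$ satisfy $u_0=1$ and $u_{j-1}+u_{j+1}=(3-\omega^2)u_j$ for $1\leqslant j\leqslant N$. We multiply the $j$-th equation by $u_j$ and sum over $j$. The left hand side telescopes, and we obtain
\begin{equation}\label{eq:tele}
\widehat x_1=u_1(1+i\omega)\widehat{\overline x}_0-u_{N+1}\widehat x_N-\gamma u_N\widehat v_N+\sigma u_N(1+i\omega)\widehat\eta+\sum_{j=1}^Nu_j\widehat f_j .
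\end{equation}
For $|\omega|\geqslant1/2$, we choose $u_j=z^j$, where $z(\omega)$ is a root of $z+z^{-1}=3-\omega^2$ with $|z|\leqslant1$. Such a root satisfies $|z|\leqslant2/|3-\omega^2|$. For $|\omega|<1/2$, we write $3-\omega^2=2\cosh\kappa$ with $\kappa>0$, and we choose
\[
u_j=\frac{\sinh((N+1-j)\kappa)}{\sinh((N+1)\kappa)}\in[0,1].
\]
In both cases, $|u_j|\leqslant C/(1+\omega^2)$ for $j\geqslant1$. Moreover $u_{N+1}=0$ when $|\omega|<1/2$, and $\widehat x_N=\widehat v_N/(i\omega)$ otherwise.

We multiply (\ref{eq:tele}) by $1+i\omega$. The coefficients of $\widehat{\overline x}_0$, $\widehat v_N$, $\sigma\widehat\eta$ and $\widehat f_j$ are then bounded uniformly in $\omega$, $j$ and $N$. This bounds $\|x_1+v_1\|$. Since $\E[x_1v_1]=0$, we have $\|x_1+v_1\|^2=\|x_1\|^2+\|v_1\|^2$, and the result follows.
\end{proof}

\subsection{The reverse current}

\begin{proposition}\label{prop:reverse}
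Under the assumptions of Theorem \ref{th:main}, there exist $c,T_\ast>0$, depending only on $(k,\gamma,T_0,b)$, such that (\ref{eq:reverse}) holds for $T\geqslant T_\ast$.
\end{proposition}

\begin{proof}
We take $T_L=T_0$ and $T_R=T\geqslant1$.

\medskip\noindent
\textbf{Step 1. The force on the stiff oscillator is almost Gaussian.}
Let $(\xi_j,\dot\xi_j)_{1\leqslant j\leqslant N}$ be the stationary solution of the linear equation with drift matrix $\mathsf{A}$ and noise $\sqrt{2\gamma T}\,dB^R$ on the last momentum. It is a centered Gaussian process. At a fixed time, $\xi$ and $\dot\xi$ have covariances $T\mathsf{K}^{-1}$ and $TI$. Since $N\geqslant2$, we have $\ddot\xi_1=-(\mathsf{K}\xi)_1$. Therefore
\begin{equation}\label{eq:xi}
\|\xi_1\|^2\leqslant T,\qquad\|\dot\xi_j\|^2=T,\qquad\|\ddot\xi_1\|^2=3T.
\end{equation}
The differences $x_j=q_j-\xi_j$ and $v_j=p_j-\dot\xi_j$ satisfy the assumptions of Lemma \ref{lem:filter} with $x_0=q_0$, $f_j=-W_j'(q_j)$ and $\sigma=0$. The stationarity of $W_j(q_j)$ gives $\E[f_jp_j]=0$. The stationarity of the harmonic energy of $(x_j,v_j)_{1\leqslant j\leqslant N}$ then gives
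\[
\gamma\|v_N\|^2=\E[q_0v_1]-\sum_{j=1}^N\E[f_j\dot\xi_j]\leqslant\|q_0\|\|v_1\|+b\sqrt T .
\]
Inserting this bound in Lemma \ref{lem:filter}, we get $\|x_1\|+\|v_1\|\leqslant C(\|q_0\|+T^{1/4})$.

By (\ref{eq:balance}), $\E[p_0^2]+\E[p_N^2]=T_0+T$. The inequality (\ref{eq:virial}) uses only the equations of motion, so it yields $\|q_0\|^k\leqslant C(T+\|q_0\|^2)$. Hence $\|q_0\|\leqslant CT^{1/k}$ and
\begin{equation}\label{eq:x1}
\|q_1-\xi_1\|=\|x_1\|\leqslant CT^{1/4}.
\end{equation}

\medskip\noindent
\textbf{Step 2. This force has large variations.}
Fix a nonnegative $\theta\in\mathcal{C}_c^\infty(0,1/4)$ with integral $1$. For $\psi\in\{\theta,\theta'\}$, the equation of $p_0$ gives
\begin{equation}\label{eq:test}
\int\psi\,(q_0^{k-1}+q_0)\,dt=\int\psi\,\xi_1\,dt+\int(\psi'-\gamma\psi)\,p_0\,dt+Y_\psi,
\end{equation}
with $Y_\psi=\int\psi\,x_1\,dt+\sqrt{2\gamma T_0}\int\psi\,dB^L$. By (\ref{eq:x1}), $\|Y_\psi\|\leqslant CT^{1/4}$. By (\ref{eq:xi}), $\|\int\theta\xi_1\,dt\|\leqslant\sqrt T$ and
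\[
\Big\|\int\theta'\xi_1\,dt\Big\|=\Big\|\int\theta\,\dot\xi_1\,dt\Big\|\geqslant\|\dot\xi_1\|-\tfrac14\|\ddot\xi_1\|\geqslant\tfrac12\sqrt T .
\]
The variable $\int\theta'\xi_1\,dt$ is Gaussian. So, for $T$ large, the event
\[
\mathcal{A}=\Big\{\Big|\int\theta\xi_1\,dt\Big|\leqslant4\sqrt T,\quad\Big|\int\theta'\xi_1\,dt\Big|\geqslant\frac{\sqrt T}{20},\quad|Y_\theta|+|Y_{\theta'}|\leqslant T^{1/3}\Big\}
\]
has probability at least $1/2$.

\medskip\noindent
\textbf{Step 3. The stiff oscillator has to move.}
Let $R=T^{1/(2k-2)}\leqslant T^{1/6}$ and $\varepsilon\in(0,1)$. Assume that $\mathcal{A}$ occurs and that $\int_0^1p_0^2\,dt\leqslant\varepsilon^2R^2$. Then the oscillation of $q_0$ on $[0,1]$ is at most $\varepsilon R$.

By (\ref{eq:test}) with $\psi=\theta$, we have $|q_0^{k-1}+q_0|\leqslant C\sqrt T=CR^{k-1}$ at some time in $[0,1]$. Hence $|q_0|\leqslant CR$ on $[0,1]$, and the oscillation of $q_0^{k-1}+q_0$ on this interval is at most $C\varepsilon\sqrt T$. Since $\int\theta'=0$, (\ref{eq:test}) with $\psi=\theta'$ gives
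\[
\frac{\sqrt T}{20}\leqslant C\varepsilon\sqrt T+CR+T^{1/3}.
\]
This is false when $\varepsilon$ is a small enough constant and $T$ is large. Therefore $\int_0^1p_0^2\,dt>\varepsilon^2R^2$ on $\mathcal{A}$, and $\E[p_0^2]\geqslant\varepsilon^2T^{1/(k-1)}/2$. We conclude with $-J_N(T_0,T)=\gamma(\E[p_0^2]-T_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Point \textbf{A} is Lemma \ref{lem:ness}, and (\ref{eq:reverse}) is Proposition \ref{prop:reverse}. To prove (\ref{eq:forward}), we take $T_L=T$ and $T_R=T_0$ and we apply Theorem \ref{th:general}.

\paragraph{Step 1. Stationary contact.}
Let $(q,p)=(q_0,p_0)$ and
\[
G=q_2-3q_1-W_1'(q_1),\qquad\dot G=p_2-3p_1-W_1''(q_1)p_1 .
\]
Since $N\geqslant2$, the site $1$ is not in contact with a bath. By Lemma \ref{lem:ness}, $\mathcal{S}(T)$ holds and $J=J_N(T,T_0)$.

\paragraph{Step 2. Draining assumption.}
We apply Lemma \ref{lem:filter} with $(x_j,v_j)=(q_j,p_j)$, $x_0=q_0$, $f_j=-W_j'(q_j)$ and $\sigma=\sqrt{2\gamma T_0}$. We apply it a second time to the sites $2,\dots,N$, with $q_1$ in the role of $x_0$. Since $\|\overline q_1\|\leqslant\|q_1\|$, we obtain
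\[
\|q_1\|+\|p_1\|+\|q_2\|+\|p_2\|\leqslant C\big(\|\overline q_0\|+\|p_N\|+\sqrt{T_0}+b\big).
\]
By (\ref{eq:balance}), $\|p_N\|^2=T_0+J/\gamma$. Together with $\mathfrak{B}(b)$, this shows that $\mathcal{D}(K)$ holds with $K$ depending only on $(\gamma,T_0,b)$.

\paragraph{Step 3. Conclusion.}
Theorem \ref{th:general} now gives (\ref{eq:forward}), which completes point \textbf{B}. Point \textbf{C.i} follows from (\ref{eq:forward}) and (\ref{eq:reverse}), because $a_4<1/3$ and $a_k<0$ for $k\geqslant6$. Point \textbf{C.ii} follows from (\ref{eq:forward}), because $\mathfrak{J}_k(\lambda T)/\mathfrak{J}_k(T)=\lambda^{a_k}<1$ when $k\geqslant6$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Bhattacharya} R. N. Bhattacharya. On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201, 1982.
\bibitem{BR} V. I. Bogachev and M. R\"ockner. Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.}, 133:168--223, 1995.
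\bibitem{BLR} F. Bonetto, J. L. Lebowitz and L. Rey-Bellet. Fourier's law: a challenge to theorists. In \emph{Mathematical Physics 2000}, pages 128--150. Imperial College Press, 2000.
\bibitem{Chang} C. W. Chang, D. Okawa, A. Majumdar and A. Zettl. Solid-state thermal rectifier. \emph{Science}, 314:1121--1124, 2006.
\bibitem{CDBC} S. Chen, D. Donadio, G. Benenti and G. Casati. Efficient thermal diode with ballistic spacer. \emph{Phys. Rev. E}, 97:030101(R), 2018. arXiv:1712.03373.
\bibitem{CEHR} N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet. Non-equilibrium steady states for networks of oscillators. \emph{Electron. J. Probab.}, 23, no.~55, 2018.
\bibitem{DA} L. Defaveri and C. Anteneodo. Analytical results for a minimalist thermal diode. arXiv:2105.01849, 2021.
\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.
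\bibitem{EPR1} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet. Non-equilibrium statistical mechanics of anharmonic chains coupled to two heat baths at different temperatures. \emph{Comm. Math. Phys.}, 201:657--697, 1999.
\bibitem{EPR2} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet. Entropy production in nonlinear, thermally driven Hamiltonian systems. \emph{J. Stat. Phys.}, 95:305--331, 1999.
\bibitem{Hairer} M. Hairer. How hot can a heat bath get? \emph{Comm. Math. Phys.}, 292:131--177, 2009.
\bibitem{HM} M. Hairer and J. C. Mattingly. Slow energy dissipation in anharmonic oscillator chains. \emph{Comm. Pure Appl. Math.}, 62:999--1032, 2009.
\bibitem{HACH} D. He, B.-Q. Ai, H.-K. Chan and B. Hu. Heat conduction in the nonlinear response regime: scaling, boundary jumps, and negative differential thermal resistance. \emph{Phys. Rev. E}, 81:041131, 2010.
\bibitem{HBH} D. He, S. Buyukdagli and B. Hu. Origin of negative differential thermal resistance in a chain of two weakly coupled nonlinear lattices. \emph{Phys. Rev. B}, 80:104302, 2009.
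\bibitem{Hormander} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.
\bibitem{HYZ} B. Hu, L. Yang and Y. Zhang. Asymmetric heat conduction in nonlinear lattices. \emph{Phys. Rev. Lett.}, 97:124302, 2006.
\bibitem{KMSZ} S. Krekels, C. Maes, I. Santra and R. Zhai. Negative differential heat conductivity in a harmonic chain coupled to a particle reservoir. arXiv:2604.00777, 2026.
\bibitem{LWC04} B. Li, L. Wang and G. Casati. Thermal diode: rectification of heat flux. \emph{Phys. Rev. Lett.}, 93:184301, 2004.
\bibitem{LWC06} B. Li, L. Wang and G. Casati. Negative differential thermal resistance and thermal transistor. \emph{Appl. Phys. Lett.}, 88:143501, 2006.
\bibitem{Phononics} N. Li, J. Ren, L. Wang, G. Zhang, P. H\"anggi and B. Li. Phononics: manipulating heat flow with electronic analogs and beyond. \emph{Rev. Mod. Phys.}, 84:1045--1066, 2012.
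\bibitem{Pereira} E. Pereira. Graded anharmonic crystals as genuine thermal diodes: analytical description of rectification and negative differential thermal resistance. \emph{Phys. Rev. E}, 82:040101(R), 2010.
\bibitem{Pons} M. Pons, Y. Y. Cui, A. Ruschhaupt, M. A. Sim\'on and J. G. Muga. Local rectification of heat flux. arXiv:1708.00408, 2017.
\bibitem{RT} L. Rey-Bellet and L. E. Thomas. Exponential convergence to non-equilibrium stationary states in classical statistical mechanics. \emph{Comm. Math. Phys.}, 225:305--329, 2002.
\bibitem{RLL} Z. Rieder, J. L. Lebowitz and E. Lieb. Properties of a harmonic crystal in a stationary nonequilibrium state. \emph{J. Math. Phys.}, 8:1073--1078, 1967.
\bibitem{SN} D. Segal and A. Nitzan. Spin-boson thermal rectifier. \emph{Phys. Rev. Lett.}, 94:034301, 2005.
\bibitem{TPC} M. Terraneo, M. Peyrard and G. Casati. Controlling the energy flow in nonlinear lattices: a model for a thermal rectifier. \emph{Phys. Rev. Lett.}, 88:094302, 2002.
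\bibitem{Villani} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.}, 202, no.~950, 2009.
\end{thebibliography}

\end{document}
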